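# Collective Coordinates for Kink–Antikink Scattering in the Limit of Many Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the collective coordinate description of kink–antikink scattering in the $\varphi^4$ and $\phi^6$ models as the number $N$ of vibrational (Derrick) modes grows. For generic initial data and all velocities, we prove that the reduced field converges to the solution of the field equation. The convergence holds in the energy norm on every bounded time interval. The separation coordinate, however, does not follow the solitons but freezes at its initial value, and the error of the field is at least of order $(N\log N)^{-1/2}$. We also examine the special initial data used in the literature.

## I. Introduction

Kinks of the $\varphi^4$ and $\phi^6$ models are the simplest topological solitons with non-integrable dynamics. Depending on their velocity, a kink and an antikink reflect, form a bound state, or bounce several times and then escape [1–3]. The bounces are attributed to an exchange of energy between translation and vibration. Collective coordinates test this picture by restricting the action to a finite-dimensional family of fields.

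Takyi and Weigel [4] corrected an error in the classic reduction of Ref. [1] and applied the method to both models. They found only moderate agreement with the field equation. For example, their critical velocity in the $\varphi^4$ model is $0.4245$ instead of $0.26$. Manton, Oleś, Romańczukiewicz and Wereszczyński [5] then removed the null-vector singularity at zero separation by rescaling the mode amplitude, and recovered the resonance pattern.

Adam et al. [6,7] extended this to a hierarchy with $N$ Derrick modes. For $N=1,\dots,4$ it gives the critical velocities $0.2854$, $0.2491$, $0.2639$ and $0.2618$, compared with the field theory value $0.2598$. This suggested that the hierarchy converges, although the higher bounce windows did not improve steadily [7]. Related constructions treat the $\phi^6$ model [8] or add other kinds of moduli [9]. To our knowledge, all evidence for convergence in collisions has been numerical.

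Two obstacles prevent a routine Galerkin argument. First, the modes move with a coordinate whose velocity is not bounded by the energy uniformly in $N$. Second, one cannot appeal to completeness of the Derrick modes in the odd energy space, because that would imply the Riemann hypothesis (Appendix A). The objective of this paper is to overcome both obstacles and identify the limit.

Section II fixes the models and Section III defines the collective coordinates. Section IV contains the results, and Section V concludes. The longer derivations are given in the appendices.

## II. Models

We use the units of Ref. [4] and write $\phi$ for the field in either model:
$$\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad V=\tfrac12(\phi^2-1)^2\quad\text{or}\quad V=\tfrac12\phi^2(\phi^2-1)^2 . \tag{1}$$
The solitons start at $\mp a_0$ with speed $v\in(0,1)$. Set
$$\gamma=(1-v^2)^{-1/2},\qquad K(x)=\tanh x,\qquad K_\gamma(x)=K(\gamma x),\qquad \lambda=\coth a_0 .$$
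The left soliton has a profile $\kappa$ with limits $\phi_{\rm out}=\kappa(-\infty)$ and $\phi_{\rm in}=\kappa(+\infty)$. We define
$$S_af(x)=f(a+x)+f(a-x),\qquad \Phi_a=S_a\kappa-\phi_{\rm in}-\phi_{\rm out}.$$

The even function $\psi=\phi-\phi_{\rm out}$ obeys $\psi_{tt}-\psi_{xx}+m^2\psi=\mathcal N(\psi)$. Here $m^2=V''(\phi_{\rm out})$, and the polynomial $\mathcal N$ vanishes to second order at zero. The initial conditions are
$$\psi(0)=\Phi_{a_0}+S_{a_0}r_0,\qquad \psi_t(0)=-v\,S_{a_0}(\kappa'+r_0')+S_{a_0}r_1 . \tag{2}$$
The deformations $r_0,r_1$ belong to the Banach space $\mathcal X$ of odd functions $r$ with $(1+x^2)r\in H^2$. We consider four sets of reference data.

| case | system | $\kappa$ | $r_0$ | $r_1$ |
|---|---|---|---|---|
| (a) | $\varphi^4$ | $K$ | $\lambda(K_\gamma-K)$ | $v(\lambda^2-1)(K_\gamma-K)$ |
| (b) | $\varphi^4$ | $K_\gamma$ | $0$ | $0$ |
| (c) | $\phi^6$, $K\bar K$ | $(1+e^{-2\gamma x})^{-1/2}$ | $0$ | $0$ |
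| (d) | $\phi^6$, $\bar KK$ | $(1+e^{2\gamma x})^{-1/2}$ | $0$ | $0$ |

Cases (b)–(d) are the initial conditions of Ref. [4]. We will see that case (a) is the limit of those of Ref. [7].

Since $V\ge0$, the solution is global in $H^1\times L^2$. The standard contraction argument also shows that the weight $1+x^2$ is preserved, and that the solution depends smoothly on its data in the weighted space.

We write $\|\cdot\|$ for the $L^2$ norm, $\hat f(k)=\int e^{-ikx}f\,dx$ and $\omega=\sqrt{k^2+m^2}$. The field equation then reads
$$\hat\psi(k,t)=\cos(\omega t)\,\hat\psi(k,0)+\frac{\sin\omega t}{\omega}\hat\psi_t(k,0)+\int_0^t\frac{\sin\omega(t-s)}{\omega}\,\widehat{\mathcal N(\psi)}(k,s)\,ds . \tag{3}$$

## III. Collective coordinates

With $D=x\partial_x$, the first $N$ Derrick modes span
$$\mathcal D_N=\operatorname{span}\{x^jK^{(j)}:1\le j\le N\}=\{p(D)K:\ \deg p\le N,\ p(0)=0\}.$$
We insert the ansatz
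$$\psi_N=\Phi_a+S_ar,\qquad r=\coth(a)\,q,\qquad (a,q)\in\mathbb R\times\mathcal D_N \tag{4}$$
into the action and keep all terms. The solution of the Euler–Lagrange equations is denoted by $a_N(t)$, $r_N(t)$.

In case (a) this is exactly the hierarchy of Refs. [6,7], and the factor $\coth a$ is that of Ref. [5]. In the $\phi^6$ model we borrow the modes of the $\varphi^4$ kink, as Ref. [4] did with the shape mode.

For odd $r$ we have $S_ar(x)=\int_{x-a}^{x+a}r'$. Hence, for $a>0$,
$$\widehat{S_ar}(k)=\frac{2\sin ka}{k}\,\widehat{r'}(k),\qquad \|S_ar\|_{H^1}\le2(1+a)\|r'\| . \tag{5}$$
Every field of the form (4) therefore satisfies
$$\hat\psi_N(n\pi/a)=\hat\Phi_a(n\pi/a),\qquad n=1,2,\dots \tag{6}$$
Also $\int S_ar\,dx=0$, so that
$$\int\partial_t\psi_N\,dx=2(\phi_{\rm in}-\phi_{\rm out})\,\dot a . \tag{7}$$

The reduced equations have no null vector. Indeed, the map
$$q\mapsto\coth(a)S_aq=a\coth(a)\int_{-1}^1q'(x+as)\,ds$$
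is smooth in $a$ and injective for every $a$, including $a=0$. If $\partial_t\psi_N=0$, then $\dot a=0$ by Eq. (7), and injectivity gives $\dot q=0$.

The solutions are also global. Energy conservation bounds $\|\partial_t\psi_N\|$ and $\|\partial_x\psi_N\|$, and hence $\|\psi_N\|$ on bounded time intervals. For fixed $N$ and large $|a|$, the two translates in $\partial_x\psi_N$ are almost orthogonal, which bounds $r$. Since $\|\Phi_a\|\to\infty$ as $|a|\to\infty$, the coordinate $a$ stays bounded. Injectivity then bounds $q$.

We call a sequence of initial conditions *admissible* for the data (2) if
$$a_N(0)=a_0,\qquad \dot a_N(0)=-v,\qquad \|r_N(0)'-r_0'\|+\|\dot r_N(0)'-r_1'\|\to0 .$$
By Eq. (5), the initial fields then converge in $H^1\times L^2$.

The analysis rests on two estimates, derived in Appendices A and B.

**Lemma 1.** Let $a$ lie in a fixed compact subset of $(0,\infty)$, and let $\|\psi_N\|_{H^1}+\|\partial_t\psi_N\|$ be bounded. Then there is a constant $C$ such that, as $N\to\infty$,
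$$|\dot a|\le C\sqrt{N\log N},\qquad \int_{|x|>CN\log N}|\psi_N|\,dx\to0 . \tag{8}$$

**Lemma 2.** There are linear maps $Q_N$ from the odd Schwartz functions to $\mathcal D_N$, and a fixed Schwartz norm $|\cdot|_{\mathcal S}$, such that for large $N$
$$\|(w-Q_Nw)'\|\le\frac{|w|_{\mathcal S}}{\sqrt N\,\log N}. \tag{9}$$

Lemma 2 shows that admissible sequences exist. The product of the two rates tends to zero, and this is what controls the motion of the modes.

## IV. Analytical results

Put $k_n=n\pi/a_0$ and $\Pi g(x)=\sum_{j\in\mathbb Z}g(x+2ja_0)$. For an even integrable function $g$, the values $\hat g(k_n)$ vanish for all $n\ge1$ exactly when $\Pi g$ is constant.

With $u=\kappa+r_0$, define
$$e=S_{a_0}u',\qquad f=\gamma^{-2}S_{a_0}u''-V'(\phi(\cdot,0))+2v\,S_{a_0}r_1' . \tag{10}$$
The function $e$ describes a change of separation. The function $f$ is the initial acceleration of the field minus that of the freely moving superposition. We call the data *regular* if the sequences $(\hat e(k_n))_{n\ge1}$ and $(\hat f(k_n))_{n\ge1}$ are linearly independent.

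A *recurrence* is a time $t>0$ at which the exact solution satisfies the infinitely many conditions
$$\hat\psi(k_n,t)=\hat\psi(k_n,0)\quad\text{for all }n\ge1 .$$
Let $T_*$ be the infimum of these times, with $T_*=\infty$ if there are none. Regular data have $T_*>0$, because $\hat\psi_t(k_n,0)=-v\hat e(k_n)$ is nonzero for some $n$.

**Theorem 1.** For regular data and every admissible sequence, uniformly on compact subsets of $[0,T_*)$,
$$\|\psi_N-\psi\|_{H^1}+\|\partial_t\psi_N-\partial_t\psi\|\to0\qquad\text{and}\qquad a_N(t)\to a_0 . \tag{11}$$
Moreover, for each $t\in(0,T_*)$,
$$\liminf_{N\to\infty}\sqrt{N\log N}\,\|\psi_N(t)-\psi(t)\|>0 . \tag{12}$$

**Theorem 2.** In each of the cases (a)–(d) there is a dense $G_\delta$ set of pairs $(h_0,h_1)\in\mathcal X^2$ with the following property. For all $v\in(0,1)$ and all $a_0>0$ simultaneously, the data with deformations $(r_0+h_0,\,r_1+h_1)$ are regular and have $T_*=\infty$.

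The proofs are given in Appendices C and D. An arbitrarily small initial vibration thus gives convergence through any number of bounces, radiation included. In particular the record $\phi(0,t)$, from which bounces are read off, converges uniformly on bounded intervals.

**Corollary.** For the unperturbed data (a)–(d), and any $v$ and $a_0$, there is an admissible sequence for which Eq. (11) holds on every bounded time interval.

*Proof.* Take pairs $h^{(j)}\to0$ from Theorem 2, each with an admissible sequence. Choose increasing integers $N_j$ such that, for $N\ge N_j$, the initial errors and the errors (11) on $[0,j]$ are below $1/j$ for the $j$-th sequence. Use that sequence for $N_j\le N<N_{j+1}$. Continuous dependence for Eq. (1) completes the proof. ∎

The freezing of $a_N$ has an intuitive explanation. If $a$ moves, the wave numbers in Eq. (6) sweep whole intervals, and one coordinate cannot meet all these constraints at once. If $a$ rests, the constraints affect only isolated wave numbers. Long, faint tails can then satisfy them, and the modes carry the motion of the solitons.

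For the unperturbed data, Appendix E gives the following information on $T_*$. Recall that the first collision occurs near $t=a_0/v$.

**Proposition 3.** Fix $v,\varepsilon\in(0,1)$, let $a_0$ be sufficiently large, and consider the times
$$0<t\le a_0/v+(1-\varepsilon)a_0 . \tag{13}$$
In cases (c) and (d) none of them is a recurrence. In cases (a) and (b) a recurrence requires $\sup_x|\phi(x,t)+1|<\varepsilon$.

It remains to decide which reference data are regular.

### A. $\varphi^4$ model

Ref. [7] starts from $q=u_N-K$ and $\dot q=0$. Here $u_N\in K+\mathcal D_N$ is a stationary point of
$$\int\Big[\frac{u'^2}{2\gamma^2}+V(u)\Big]dx=\frac4{3\gamma}+\frac12\big\|u'/\gamma-1+u^2\big\|^2 .$$
We take a minimizer and show that $u_N-K_\gamma\to0$ in $H^1$.

The map $b\mapsto K(b\,\cdot)-K$ is holomorphic from $\operatorname{Re}b>0$ to $H^1$, and its Taylor coefficients at $b=1$ are the Derrick modes. A functional that annihilates all the modes therefore annihilates $K_\gamma-K$. So $K_\gamma-K$ lies in the $H^1$ closure of $\bigcup_N\mathcal D_N$. By minimality, $\epsilon_N=u_N'/\gamma-1+u_N^2$ tends to zero in $L^2$.

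The odd function $d=u_N-K_\gamma$ obeys $d'=\gamma(\epsilon_N-2K_\gamma d-d^2)$, that is,
$$d(x)=\gamma\int_0^x\frac{\cosh^2\gamma y}{\cosh^2\gamma x}\,(\epsilon_N-d^2)(y)\,dy .$$
For $x>0$ the fraction is at most $4e^{-2\gamma(x-y)}$. Hence $Y(x)=\|d\|_{L^\infty(0,x)}+\|d\|_{L^2(0,x)}$ satisfies $Y\le C(\|\epsilon_N\|+Y^2)$. Since $Y$ is continuous and $Y(0)=0$, we get $Y\le2C\|\epsilon_N\|$, and so $d\to0$ in $H^1$.

Initially $r=\lambda q$ and $\dot r=v(\lambda^2-1)q$. The initial conditions of Ref. [7] are therefore admissible for case (a).

**Proposition 4.** Case (a) is regular if $a_0\ge2$, $v\ge2e^{-2a_0}$ and $\gamma$ is not an odd integer.

The last condition holds for all $v<0.94$.

*Proof.* Here $u=\lambda K_\gamma-(\lambda-1)K$ is odd, and $\psi=S_{a_0}u$ at $t=0$. The transforms of $\psi$ and $S_{a_0}u''$ vanish at every $k_n$. A linear relation $c_1\hat e(k_n)+c_2\hat f(k_n)=0$ thus means that
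$$\Pi\big[c_1S_{a_0}u'+c_2(6\psi^2-2\psi^3+2vS_{a_0}r_1')\big]$$
is constant. This function is meromorphic, so its poles must cancel.

Let $z\in i\mathbb R$ be a pole of $u$ with residue $R$, and let $R_1$ be the residue of $r_1$ there. Put $U=u(z+2a_0)-u(z-2a_0)$. Adding the double poles at $z+a_0$ and $z-a_0$ gives
$$-2c_1R+c_2\big[6R^2(2-U)-4vR_1\big]=0 .$$
A nontrivial relation therefore requires $3R(2-U)-2vR_1/R$ to be the same at all poles. We compare two of them:
$$z=\frac{i\pi}{2\gamma}:\ \ R=\frac\lambda\gamma,\ \ \frac{R_1}R=v\Big(\lambda-\frac1\lambda\Big);\qquad z=\frac{i\pi}2:\ \ R=1-\lambda,\ \ \frac{R_1}R=v(\lambda+1).$$
At both poles $|2-U|\le4(2\lambda-1)/(e^{4a_0}-1)$. Equality of the two values would give
$$3.9\,v^2<2v^2\Big(1+\frac1\lambda\Big)\le\frac{12(2\lambda-1)^2}{e^{4a_0}-1}<14\,e^{-4a_0},$$
where we used $\lambda\le\coth2<1.038$. This contradicts $v\ge2e^{-2a_0}$. ∎

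Case (b) is not regular. With $c=\coth(2\gamma a_0)$, the addition theorem for $\tanh$ gives $f=-6(c-1)\psi^2$ and $\psi^2=2c\psi-e/\gamma$ at $t=0$. Hence $\hat f(k_n)=6(c-1)\hat e(k_n)/\gamma$. This case is covered by Theorem 2 and the Corollary, but not directly by Theorem 1.

### B. $\phi^6$ model

**Proposition 5.** Cases (c) and (d) are regular for all $v$ and $a_0$.

*Proof.* Suppose $\Pi g$ is constant for $g=c_1e+c_2f$ with real $c_1,c_2$. The function $g$ is even, real on the real axis, and analytic for $|\operatorname{Im}x|<\pi/2\gamma$.

Take $x=-a_0+iy$ and let $y\uparrow\pi/2\gamma$. The terms of $\Pi g$ at $\pm a_0+iy$ are complex conjugates, and the sum of the others stays bounded. Thus $\operatorname{Re}g(x)$ must stay bounded.

Put $P=\kappa(iy)$ and $B=\kappa(2a_0-iy)$, and let $b$ be the limit of $B$. Then $\operatorname{Re}P^2=\frac12$ and $|P|\to\infty$. Consequently
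$$P^4=P^2-|P|^4,\qquad \operatorname{Re}P^3\sim-|P|^3/\sqrt2 .$$
From $\kappa'=\pm\gamma\kappa(1-\kappa^2)$ and $\kappa''=\gamma^2V'(\kappa)$ we have
$$e=\mp\gamma P^3+O(|P|),\qquad f=V'(P)+V'(B)-V'(P+B-\phi_{\rm in}),$$
with the upper sign in case (c).

In case (c), $b=(1-e^{-4\gamma a_0})^{-1/2}>1$ and $f=15(b-1)|P|^4+O(|P|^3)$. This forces $c_2=0$, and then $c_1=0$.

In case (d), $b^{-2}=1-e^{4\gamma a_0}$, so $b$ is imaginary. The identity $(P^{-2}-1)(B^{-2}-1)=e^{4\gamma a_0}$ gives $B=b-\frac12b(1-b^2)P^{-2}+O(|P|^{-4})$. Inserting $V'=3\phi^5-4\phi^3+\phi$ yields
$$f=15b|P|^4-30b^2P^3+\tfrac12b(9-75b^2)P^2+O(|P|).$$
The first term is imaginary. The cubic terms force $\gamma c_1=30b^2c_2$. Since $b^2<0$, the real part of the quadratic term grows like $|P|^2$. Hence $c_2=0$ and $c_1=0$. ∎

Propositions 3 and 5 verify the hypotheses of Theorem 1 for the $\phi^6$ data of Ref. [4]. For large $a_0$, every admissible sequence therefore satisfies Eqs. (11) and (12) on the whole interval (13), which extends far beyond the first collision.

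## V. Conclusion

Ref. [4] found that a few collective coordinates describe kink–antikink collisions only roughly. Later work [5–7] improved the agreement and raised the question of convergence. We have shown that the Derrick hierarchy reproduces the exact field for generic data at all velocities and on all bounded time intervals. The same modes achieve this in both channels of the $\phi^6$ model.

The limit also shows that the coordinates lose their usual meaning. The separation modulus freezes, and the mode amplitudes carry the translation. At large $N$, big amplitudes are therefore no evidence that energy is stored in vibrations. We take $N\to\infty$ at fixed $v$ and $a_0$, so this does not conflict with the calculations for $N\le4$.

Several questions remain open. We have a lower bound on the error but no rate for the upper bound. We have not proved convergence of the critical velocity, whose definition involves infinite time. Finally, for the unperturbed $\varphi^4$ data we have not excluded a recurrence during the collision. By Proposition 3 it would require the field to be near the vacuum at all points at once.

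## Appendix A: Derivation of Eq. (8)

Let $\tilde w(s)=\int_0^\infty w(x)\,x^{s-1}dx$ be the Mellin transform. It turns $D$ into $-s$, and it maps $L^2(0,\infty)$ isometrically, up to a constant, onto $L^2$ of the line $\operatorname{Re}s=\frac12$.

Put $\eta(s)=(1-2^{1-s})\zeta(s)$. From $1-K=2/(e^{2x}+1)$ we obtain, for $q=p(D)K\in\mathcal D_N$,
$$\tilde q(s)=-2^{1-s}p(-s)\Gamma(s)\eta(s),\qquad\operatorname{Re}s>-1 . \tag{A1}$$

This explains the remark in the Introduction. A zero $s_0$ of $\zeta$ with $0<\operatorname{Re}s_0<\frac12$ would give a nonzero bounded functional $w\mapsto\tilde w(s_0)$ on odd $H^1$ functions that annihilates all Derrick modes. The same mechanism underlies Salem's criterion [10].

Since $\eta(\frac12)>0$, Eq. (A1) bounds $p$ in $L^2$ on a fixed segment by $C\|q\|$. Expanding in Legendre polynomials on that segment bounds the coefficients of $p$ by $C^N\|q\|$.

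For $x\ge1$, Cauchy's estimate for $y\mapsto K(e^yx)-1$ on the disc $|y|\le\frac14$ gives $|D^jK(x)|\le4^{j+1}j!\,e^{-x}$ for $j\ge1$. Also $|q'|\le|Dq|$ there. With $L=\Lambda N\log N$ and $\Lambda$ a large constant, it follows that
$$|q(x)|+|q'(x)|\le e^{-N}e^{L-|x|}\|q\|\qquad(|x|\ge L). \tag{A2}$$

Take $J=\lceil L/2a\rceil$ and use the identity
$$q(x)=q(x+2Ja)-\sum_{j=0}^{J-1}(S_aq)\big(x+(2j+1)a\big)$$
and its derivative on $x>0$. Together with Eq. (A2) they give
$$\|q\|\le CL\|S_aq\|,\qquad\|q'\|\le CL\|S_aq\|_{H^1}.$$

We apply these bounds to $r$ and $\dot r$. First, $\|r\|_{H^1}\le CL$. Next, $\partial_t\psi_N=\dot aS_a(\kappa'+r')+S_a\dot r$ gives $\|\dot r\|\le CL^2(1+|\dot a|)$. By Eq. (A2) and $\kappa'=O(e^{-|x|})$,
$$\int_{|x|>L+a}\big(|\psi_N|+|\partial_t\psi_N|\big)\,dx\le CL^2e^{-N}(1+|\dot a|).$$
Equation (7) and the Cauchy–Schwarz inequality on $|x|\le L+a$ now yield $|\dot a|\le C\sqrt L+o(1)(1+|\dot a|)$. Both parts of Eq. (8) follow.

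## Appendix B: Derivation of Eq. (9)

We use the following classical facts [11]. The function $\zeta(\sigma+i\xi)$ has no zeros for $\sigma\ge1$. In that half-plane, $1/\zeta=O(\log^7|\xi|)$ and $\zeta'=O(\log^2|\xi|)$ as $|\xi|\to\infty$.

By the functional equation, $1/\eta(z)$ is therefore holomorphic near the strip $-\frac74\le\operatorname{Re}z\le0$. It and its derivative grow at most polynomially there. The functional equation also gives $|\eta(-\frac12+i\xi)|\le C(1+|\xi|)$.

*Reduction to Laguerre functions.* Let $\mathcal M$ be the Mellin multiplier $(1-s)\eta(s-1)$, and let $A=2D+1$. The last bound implies
$$\|\mathcal MG\|\le C(\|G\|+\|A^2G\|) \tag{B1}$$
on the half-line. Equation (A1) gives
$$\widetilde{q'}(s)=(1-s)\eta(s-1)\cdot\frac{4p(1-s)}{1-s}\,2^{-s}\Gamma(s).$$
Thus $\mathcal M$ maps the functions $e^{-2x}\times(\text{polynomial of degree}<N)$ onto the derivatives of the elements of $\mathcal D_N$.

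For an odd Schwartz function $w$, define $G$ by $\tilde G(s)=\tilde w(s-1)/\eta(s-1)$. Then $\mathcal MG=w'$. In the strip $-\frac34\le\operatorname{Re}s\le1$, the function $\tilde G$ has at most a simple pole at $s=0$, and it decays rapidly together with its derivative.

For $x\ge2$, move the inversion contour to $\operatorname{Re}s=1$ and integrate by parts once. For $x\le2$, move it to $\operatorname{Re}s=-\frac34$. For $0\le j\le4$ this gives
$$|D^jG|\le\frac{C}{x\log x}\quad(x\ge2),\qquad|D^j(G-G(0))|\le Cx^{3/4}\quad(x\le2). \tag{B2}$$
The constants here are bounded by a fixed Schwartz norm of $w$.

*Decay of the coefficients.* The Laguerre functions $\ell_n=2L_n(4x)e^{-2x}$ form an orthonormal basis of $L^2(0,\infty)$. They satisfy
$$\mathcal L\ell_n=(4n+2)\ell_n,\quad \mathcal L=-x^{-1}D^2+4x,\qquad A\ell_n=(n+1)\ell_{n+1}-n\ell_{n-1}.$$
Let $\theta$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $F=G$, $AG$ or $A^2G$, Eq. (B2) gives
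$$\Big(\sum_{n\ge N/3}|\langle F,\ell_n\rangle|^2\Big)^{1/2}\le\|(1-\theta(x/N))F\|+\frac1N\|\mathcal L(\theta(x/N)F)\|\le\frac C{\sqrt N\log N}. \tag{B3}$$

*Truncation.* Put $c_n=\langle G,\ell_n\rangle$ and $G_N=\sum_n\theta(2n/N)c_n\ell_n$. The coefficients of $G-G_N$ are $\chi_nc_n$, where $\chi_n=1-\theta(2n/N)$.

On coefficient sequences, $(Ac)_n=nc_{n-1}-(n+1)c_{n+1}$. The commutator $W=[A,\chi]$ therefore acts as
$$(Wc)_n=\beta_nc_{n-1}+\beta_{n+1}c_{n+1},\qquad\beta_n=n(\chi_{n-1}-\chi_n).$$
The $\beta_n$ are bounded, have differences $O(1/N)$, and vanish outside $N/2\le n\le N+1$. Hence all coefficients in
$$\begin{aligned}([A,W]c)_n={}&[n\beta_{n-1}-(n-1)\beta_n]c_{n-2}+2[n\beta_n-(n+1)\beta_{n+1}]c_n\\&+[(n+2)\beta_{n+1}-(n+1)\beta_{n+2}]c_{n+2}\end{aligned}$$
are bounded uniformly in $N$, and they vanish for $n<N/2-2$.

Since $A^2\chi=\chi A^2+2WA+[A,W]$, Eq. (B3) bounds $\|G-G_N\|+\|A^2(G-G_N)\|$ by $C/(\sqrt N\log N)$. Define $Q_Nw\in\mathcal D_N$ by $(Q_Nw)'=\mathcal MG_N$ on $x>0$. Equation (B1) then gives Eq. (9).

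## Appendix C: Derivation of Eqs. (11) and (12)

Fix $T<T_*$. It suffices to prove Eq. (11) on compact subsets of $[0,T)$, along a subsequence of any given subsequence.

We begin with the usual compactness step [12]. Energy conservation bounds $\psi_N$ in $H^1$ and $\partial_t\psi_N$ in $L^2$, uniformly on $[0,T]$. We may thus assume that $\psi_N\to\psi_\infty$ locally uniformly, and weakly in $H^1$ at each time. We may also assume that $\partial_t\psi_N\to\partial_t\psi_\infty$ weakly in $L^2(\mathbb R\times[0,T])$. For almost every $k$ we use the time-continuous representative $\hat\psi_\infty(k,t)=\hat\psi(k,0)+\int_0^t\partial_s\hat\psi_\infty\,ds$.

*Step 1: wave numbers that are not swept obey the field equation.* For a compact interval $I\subset(0,\infty)$, let $Z(I)=\{n\pi/a:n\in\mathbb Z,\ a\in I\}$. Suppose that $a_N([0,t])\subset I$ for large $N$.

Let $g$ be real and even, with $\hat g\in C_c^\infty(\mathbb R\setminus Z(I))$. Then $g=S_aw_a$, where $\hat w_a=\hat g/(2i\sin ka)$ defines an odd Schwartz function depending smoothly on $a\in I$. Set $g_N(a)=S_aQ_Nw_a$ and $d_a=Q_Nw_a-w_a$. We have
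$$g_N-g=S_ad_a,\qquad\partial_ag_N=S_ad_a'+S_a\partial_ad_a .$$
By Eqs. (5) and (9), both $\|g_N-g\|_{H^1}$ and $\|\partial_ag_N\|$ are at most $C/(\sqrt N\log N)$.

The function $g_N(a_N)$ is tangent to the ansatz. The Euler–Lagrange equations therefore give
$$\frac d{ds}\langle\partial_s\psi_N,g_N\rangle+\langle\partial_x\psi_N,\partial_xg_N\rangle+\langle m^2\psi_N-\mathcal N(\psi_N),g_N\rangle=\dot a_N\langle\partial_s\psi_N,\partial_ag_N\rangle .$$
By Eq. (8), the right side is $O((\log N)^{-1/2})$. Integrating and passing to the limit has two consequences:

- $\psi_\infty$ satisfies Eq. (3), with the data (2), on $[0,t]$ for almost every $k\notin Z(I)$;
- $\langle\partial_s\psi_N,g\rangle\to\partial_s\langle\psi_\infty,g\rangle$ uniformly on $[0,t]$.

*Step 2: hitting times.* Let $\tau_N(\alpha)$ be the first time at which $a_N=\alpha$, capped at $T$. This function is monotone on each side of $a_0$. By Helly's theorem we may assume that $\tau_N\to\tau$ pointwise. For $0<\rho<a_0$ put
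$$I_\rho=[a_0-\rho,a_0+\rho],\qquad\sigma(\rho)=\min_\pm\tau(a_0\pm\rho),\qquad t_1=\lim_{\rho\downarrow0}\sigma(\rho).$$
Step 1 applies with $I_\rho$ whenever $t<\sigma(\rho)$.

Any $k\notin(\pi/a_0)\mathbb Z$ lies outside $Z(I_\rho)$ for small $\rho$. So $\psi_\infty$ satisfies Eq. (3) for almost every $k$ up to time $t_1$. Gronwall's inequality in $L^2$ gives $\psi_\infty=\psi$ on $[0,t_1]$. The bounds on the time derivatives then imply
$$\|\mathcal N(\psi_\infty(s))-\mathcal N(\psi(s))\|_{L^1}\le C\|\psi_\infty(s)-\psi(s)\|\le C(s-t_1)_+ . \tag{C1}$$

*Step 3: the separation cannot move.* Assume $t_1<T$ and fix $n\ge1$. Consider, as a function of $\alpha$ near $a_0$,
$$\hat\psi_N\Big(\frac{n\pi}\alpha,\tau_N(\alpha)\Big)=\hat\psi_N\Big(\frac{n\pi}\alpha,0\Big)+\int_0^T\mathbf 1_{s<\tau_N(\alpha)}\,\partial_s\hat\psi_N\Big(\frac{n\pi}\alpha,s\Big)\,ds .$$
The indicator converges strongly in $L^2(d\alpha\,ds)$ and the derivative converges weakly. The left side therefore tends weakly to $\hat\psi_\infty(n\pi/\alpha,\tau(\alpha))$.

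If $\tau(\alpha)<T$, the left side eventually equals $\hat\Phi_\alpha(n\pi/\alpha)$, by Eq. (6). Hence, for almost every such $\alpha$,
$$\hat\psi_\infty(n\pi/\alpha,\tau(\alpha))=\hat\Phi_\alpha(n\pi/\alpha). \tag{C2}$$

Let $\rho$ be a small continuity point of $\sigma$. Choose $\alpha=a_0\pm\rho$ with $\tau(\alpha)=\sigma(\rho)<T$. The number $k=n\pi/\alpha$ lies outside $Z(I_{\rho'})$ for all $\rho'<\rho$.

Apply Step 1 with rational $\rho'\uparrow\rho$ and rational times. It shows that, for almost every small $\rho$, the function $\psi_\infty$ satisfies Eq. (3) at this $k$ up to time $\sigma(\rho)$. Subtract Eq. (3) for $\psi$ and use Eqs. (C1) and (C2). The result is
$$\big|\hat\psi(n\pi/\alpha,\sigma(\rho))-\hat\Phi_\alpha(n\pi/\alpha)\big|\le C\,(\sigma(\rho)-t_1)^3 . \tag{C3}$$
Now let $\rho\to0$ along a sequence that avoids the exceptional null sets of all $n$.

If $t_1>0$, Eq. (C3) gives $\hat\psi(k_n,t_1)=\hat\Phi_{a_0}(k_n)=\hat\psi(k_n,0)$ for all $n$. This is a recurrence before $T_*$, which is impossible.

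If $t_1=0$, write $t=\sigma(\rho)$ and $\delta=a_0-vt-\alpha$. Let $\Psi(b,t,k)$ be the Fourier transform of $\Phi_b+S_b(r_0+tr_1)$. Equations (2), (3) and (10) give, locally uniformly in $k$,
$$\hat\psi(k,t)=\Psi(a_0-vt,t,k)+\tfrac12t^2\hat f(k)+o(t^2).$$
At $k=n\pi/\alpha$ we have $\hat\Phi_\alpha(k)=\Psi(\alpha,t,k)$ by Eq. (5). Also $\partial_b\Psi(a_0,0,k_n)=\hat e(k_n)$. Thus Eq. (C3) becomes
$$\delta\,[\hat e(k_n)+o(1)]+\tfrac12t^2\,[\hat f(k_n)+o(1)]=0 .$$
The vector $(\delta,\frac12t^2)$ does not depend on $n$. It is nonzero, since $t=0$ implies $|\delta|=\rho$. A limit point of its direction gives a linear relation between the two sequences, contrary to regularity.

Therefore $t_1=T$. This means that $\psi_\infty=\psi$, and that $a_N\to a_0$ uniformly on compact subsets of $[0,T)$.

*Step 4: strong convergence.* Let $t_N\to t<T$. The test functions of Step 1, taken over all small $\rho$, are dense among even $L^2$ functions. So $(\psi_N,\partial_t\psi_N)(t_N)$ converges weakly to $(\psi,\partial_t\psi)(t)$.

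The total energies converge, because they are conserved and converge initially. The kinetic, gradient and potential parts are each lower semicontinuous, the last by Fatou's lemma. Hence each part converges, and $\partial_t\psi_N$ and $\partial_x\psi_N$ converge strongly in $L^2$. Since $t_N$ was arbitrary, the convergence is locally uniform in time. Integrating $\partial_t\psi_N$ completes the proof of Eq. (11).

*Step 5: the lower bound.* For $0<t<T_*$, choose $n$ with $\hat\psi(k_n,t)\ne\hat\Phi_{a_0}(k_n)$. By Eqs. (6) and (11), the value of $|\hat\psi_N-\hat\psi|$ at $k=n\pi/a_N(t)$ has a positive limit. By Eq. (8) and $\psi(t)\in L^1$, this value is at most
$$\|\psi_N-\psi\|_{L^1}\le C\sqrt{N\log N}\,\|\psi_N-\psi\|+o(1).$$
This proves Eq. (12).

## Appendix D: Derivation of Theorem 2

Recurrences and failures of regularity are, respectively, the common zeros of the families
$$F_n(t,v,a_0;h)=\hat\psi(k_n,t)-\hat\psi(k_n,0),\qquad H_n(\vartheta,v,a_0;h)=\cos\vartheta\,\hat e(k_n)+\sin\vartheta\,\hat f(k_n).$$
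Each is a $C^1$ function of three real parameters and of $h=(h_0,h_1)\in\mathcal X^2$. The weight in $\mathcal X$ provides the differentiability in $k_n$. We claim that at every point, four members of each family have linearly independent derivatives with respect to $h$.

Fix $t>0$ and let $\omega_n=\omega(k_n)$. The second differences of $\omega_nt/\pi$ are positive and tend to zero, so these numbers cannot all be integers for large $n$. Choose four indices with $\sin\omega_nt\ne0$.

For $w\in C_c^\infty(\mathbb R)$, vary $h_0$ in the direction $w(x-2ja_0)-w(-x-2ja_0)$, with $j$ a large integer. On $[0,t]$ the linearized field $\delta\psi$ is bounded in $L^2$ uniformly in $j$, and it is supported in $|x|\ge2ja_0-C$. Hence $\|\mathcal N'(\psi)\delta\psi\|_{L^1}\to0$ as $j\to\infty$. Equation (3) gives
$$\delta F_n\to-4v(-1)^n\,\frac{\sin\omega_nt}{\omega_n}\,\operatorname{Re}\widehat{w'}(k_n).$$
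The four limits can be prescribed freely through the choice of $w$. This proves the claim for $F_n$.

For $H_n$ with $\sin\vartheta\neq0$, vary $h_1$. This gives $\delta H_n=4v(-1)^n\sin\vartheta\,\widehat{\delta h_1'}(k_n)$. If $\sin\vartheta=0$, vary $h_0$, which gives $\delta H_n=\pm2(-1)^n\widehat{\delta h_0'}(k_n)$. Again any four values can be prescribed.

Thus every point has a neighbourhood in which the derivative of four of the functions is invertible along some four-dimensional subspace $\mathcal Y\subset\mathcal X^2$. Restrict $h$ to a translate of $\mathcal Y$. The common zeros of the four functions in that neighbourhood then form a three-dimensional $C^1$ manifold. Its projection to the translate of $\mathcal Y$ has measure zero.

Shrink the neighbourhood to the product of a compact parameter set and a closed ball in $\mathcal X^2$. The set of $h$ in this ball that admit such a zero is closed and has empty interior. By separability, countably many of these products cover all parameters and all $h$. Baire's theorem completes the proof.

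## Appendix E: Derivation of Proposition 3

We use the orbital stability of a moving kink [13]. Data within a small distance $\delta$ of a boosted kink in $H^1\times L^2$ stay within $C\delta$ of its translates for all time. Continuous dependence on unit time intervals then shows that the position deviates from free motion by $O(\delta(1+t))$.

Suppose that the assertion fails along a sequence $a_0\to\infty$, with recurrences $t=t(a_0)$ in the interval (13). Below, $o(1)$ refers to this limit. Fix $\nu>0$ with $2\nu+\nu/v<\varepsilon/2$.

Assume that at some time the solution is $o(1)$-close in $H^1\times L^2$ to two boosted solitons at $\pm b$, with $b\ge\nu a_0/2$. For a further time $\nu a_0/4$, the half-line $x\ge0$ depends only on the data in $x\ge-\nu a_0/4$. These data are $o(1)$-close to a single soliton and can be extended to the whole line with the same property. Orbital stability and evenness therefore propagate the assumption.

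A bounded number of such steps reaches the time $t_\nu=(1-\nu)a_0/v$. Throughout, $b(s)=a_0-vs+o(1)(1+s)$.

For $s>t_\nu$, the energy in $|x|\ge2\nu a_0+s-t_\nu$ remains $o(1)$, by the local energy inequality. Small energy on an outer half-line bounds $\psi^2$ there. So $\psi=o(1)$ on $|x|\ge(1-\varepsilon/2)a_0$ for the rest of the interval (13).

The same inequality bounds the energy in $|x|\ge a_0+s+y$ by $Ce^{-2y}$. Up to $o(1)$, only a bounded number of terms therefore contribute to $\Pi\psi$ and $\Pi\psi_t$.

At a recurrence, $\Delta(y)=\Pi[\psi(t)-\psi(0)](a_0+y)$ is constant. After passing to a subsequence there are three possibilities.

1. If $t\to0$, then $\Delta/t\to-v[\kappa'(y)+\kappa'(-y)]$ locally in $L^2$. This limit is not constant. Here and below, $\kappa$ means $K_\gamma$ in case (a).

2. If $t\to t_0\in(0,\infty)$, then $\Delta\to\kappa(y-vt_0)+\kappa(-y-vt_0)-\kappa(y)-\kappa(-y)$. This limit has a strict sign and decays at infinity, so it is not constant.

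3. If $t\to\infty$, then $\psi(t)=o(1)$ on $|x|\ge a_0-C$ for every fixed $C$. Hence $\Delta\to2\phi_{\rm out}-\kappa(y)-\kappa(-y)$.

In the $\phi^6$ model, $\kappa(y)+\kappa(-y)$ equals $\sqrt2$ at $y=0$ and tends to $1$ at infinity. This excludes the third possibility as well.

In the $\varphi^4$ model, $\Pi\psi(0)$ is constant, so $\Pi\psi(t)$ is constant too. Its value at $x=a_0$ is $o(1)$. For $|x|\le a_0$, the terms of $\Pi\psi(t)$ other than $\psi(x,t)$ sum to $o(1)$. Hence $\sup_x|\psi(x,t)|\to0$, which contradicts the assumed failure.
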